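\documentclass[12pt,a4paper]{article}
\usepackage[a4paper,left=28mm,right=28mm,top=32mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Yi}{Y_{\rm in}}
\newcommand{\Yo}{Y_{\rm out}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
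\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A nonlinear wall law for sound absorption,\\[3mm]
derived from the compressible\\[3mm] Navier--Stokes equations}\\[9mm]
\begin{minipage}{0.87\textwidth}
{\bf Abstract:} We study sound in a viscous gas. A room is separated
from a resonator volume by a plate with round holes of size $\eps^2$
and spacing $\eps$. Amplitude and viscosity are scaled such that
inertia, convection and friction are all of leading order in the
holes. Without a smallness condition on the rescaled amplitude or on
the Reynolds number, we prove that all weak solutions of the
compressible Navier--Stokes equations converge strongly as
$\eps\to0$, on every finite time interval. The limit system couples
the wave equation to an incompressible Navier--Stokes problem at each
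point of the plate. We show that it has a unique global solution and
that it absorbs energy at leading order. For a generic depth of the
resonator, plane waves of any amplitude at normal incidence are
absorbed completely.
\end{minipage}
\end{center}

\section{Introduction}

A perforated plate in front of a rigid wall absorbs sound. The
accepted explanation is that the pressure difference across the plate
pumps air through the holes. There, the motion is slowed down by
friction and, at high sound levels, converted into jets and vortices.
Our aim is to derive a wall law for this process from the equations of
gas dynamics.

Donato, Lamacz and Schweizer \cite{DLS} investigated a perforated wall
with the lossless Helmholtz equation. Under boundedness assumptions on
the solutions, they identified a corrector of order $\eps$ that
becomes large near a resonance. In their model the wall is invisible
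at leading order, and no term removes energy. Here we start from the
nonlinear equations of a viscous compressible gas in three dimensions.
We use only the weak formulation and the energy inequality.

We obtain three results. The effective system has a unique global
solution (Theorem \ref{thm:exist}). It describes all weak solutions of
the original problem in the limit $\eps\to0$ (Theorem
\ref{thm:conv}). Finally, it extinguishes all modes that produce a
flow through the plate (Theorem \ref{thm:absorb}).

The main difficulty is that the cell problem remains a Navier--Stokes
problem with arbitrary Reynolds number. A stability argument needs
bounds for its solution that are uniform along the plate. The energy
gives only integral bounds, and sound can focus. We exclude a blow-up
by focusing with an estimate for the time derivative of the flux that
is only \emph{linear} in the dissipation (Proposition
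\ref{prop:flux}). This growth is just small enough to be compensated
by the retarded potential of the wave equation.

\paragraph{Geometry.}

We write $x=(x',x_3)\in\R^3$. For $a,b,V>0$ we set
$\Gamma:=(0,a)^2$ and identify this square with $\Gamma\times\{0\}$.
The room, the resonator volume and the full box are
\[
\Omega_0:=\Gamma\times(-b,0)\,,\qquad S:=\Gamma\times(0,V)\,,\qquad
\Omega:=\Gamma\times(-b,V)\,.
\]
A single hole is described by a domain $Y\subset\R^3$ of class
$C^\infty$. For some $L>0$, it contains the half spaces $\{y_3<0\}$
and $\{y_3>L\}$, and the neck $Y\cap\{0\le y_3\le L\}$ is bounded. We
assume that the hole is round: $Y$ contains the $y_3$-axis and is
invariant under rotations about it. An example is a cylindrical bore
with rounded rims.

For small $\eps$ with $a/\eps\in\N$ we divide $\Gamma$ into squares of
side length $\eps$ with centers $x_k$. With the cubes
$Q_k:=x_k+(-\eps/2,\eps/2)^3$, the domain of the gas is the Lipschitz
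domain
\begin{equation}
\Omega_\eps:=\Omega\setminus\bigcup_k
\big\{x\in\bar Q_k \,\big|\, (x-x_k)/\eps^2\notin Y\big\}\,,
\end{equation}
see Figure \ref{fig:geo}. The cubes fill the slab
$\Lambda_\eps:=\Gamma\times(-\eps/2,\eps/2)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.62]
\draw[thick] (0,-3.5) rectangle (10,2);
\fill[gray] (0,0) rectangle (0.4,0.2);
\fill[gray] (9.6,0) rectangle (10,0.2);
\foreach \x in {1,...,9} {\fill[gray] (\x-0.4,0) rectangle (\x+0.4,0.2);}
\node at (1,-2.7) {$\Omega_0$};
\node at (1,1.2) {$S$};
\draw[<->] (4.5,-0.4) -- (5.5,-0.4);
\node at (5,-0.85) {$\eps$};
\fill[gray] (13,-1.2) -- (15,-1.2) arc (-90:0:0.4) -- (15.4,0)
 arc (0:90:0.4) -- (13,0.4) -- cycle;
\fill[gray] (19,-1.2) -- (17,-1.2) arc (270:180:0.4) -- (16.6,0)
 arc (180:90:0.4) -- (19,0.4) -- cycle;
\draw[dashed,->] (16,-3.2) -- (16,2);
\node at (16.6,1.8) {$y_3$};
\node at (14,-2.4) {$Y$};
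\draw[<->] (19.4,-1.2) -- (19.4,0.4);
\node at (19.9,-0.4) {$L$};
\end{tikzpicture}
\caption{\small Left: a section of $\Omega_\eps$. Right: one hole,
magnified by the factor $\eps^{-2}$.}
\label{fig:geo}
\end{figure}

\paragraph{Main results.}

We consider a gas with pressure $\rho^\gamma/\gamma$ and viscosity
$\nu\eps^4$. Its density is $\rho^\eps=1+\eps^4\sigma^\eps$ and its
velocity is $\eps^4u^\eps$. This scaling is explained in Section
\ref{ssec:orders}. For fixed $\gamma>3/2$, $\nu>0$ and $\beta\ge0$,
the Navier--Stokes equations in $(0,T)\times\Omega_\eps$ read
\begin{equation}\label{eq:NS}
\begin{split}
\del_t\sigma^\eps+\Div(\rho^\eps u^\eps)&=0\,,\\
\del_t(\rho^\eps u^\eps)+\eps^4\Div(\rho^\eps u^\eps\otimes u^\eps)
+\frac{\nabla(\rho^\eps)^\gamma}{\gamma\,\eps^4}
&=\nu\eps^4(\Delta u^\eps+\beta\nabla\Div u^\eps)\,.
\end{split}
\end{equation}
We impose $u^\eps=0$ on $\del\Omega_\eps$, and $\sigma^\eps=p_0$,
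$u^\eps=0$ at $t=0$. The function $p_0$ is supported in
$\{-b<x_3<0\}$, and we assume that its even, $2a$-periodic extension
in $x_1$ and $x_2$ is smooth. Its size is arbitrary. The energy is
\begin{equation}
E^\eps(t):=\int_{\Omega_\eps}\frac12\rho^\eps|u^\eps|^2
+\frac{H(\rho^\eps)}{\eps^8}\,,\qquad
H(\rho):=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)}\,.
\end{equation}
A \emph{weak solution} is a pair
$0\le\rho^\eps\in L^\infty(0,T;L^\gamma(\Omega_\eps))$,
$u^\eps\in L^2(0,T;H^1_0(\Omega_\eps))$ that solves \eqref{eq:NS} with
the initial conditions in the usual weak sense (written out in
\eqref{eq:weakform}) and satisfies, for almost every $t$,
\begin{equation}\label{eq:energy-eps}
E^\eps(t)+\nu\eps^4\int_0^t\!\int_{\Omega_\eps}
\big(|\nabla u^\eps|^2+\beta|\Div u^\eps|^2\big)\le E^\eps(0)\,.
\end{equation}
Weak solutions exist for every $T$, see \cite{Lions,FNP01} and, for
non-smooth domains, \cite{FNP02}. We do not need to know whether they
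are unique.

We next formulate the effective system. Pressure $p$ and velocity $u$
solve the equations of linear acoustics with a flux $j=j(t,x')$
through the plate,
\begin{equation}\label{eq:wave}
\begin{aligned}
\del_tp+\Div u=0\,,\quad \del_tu+\nabla p&=0 &&\text{in }\Omega_0\cup S\,,\\
u\cdot n&=0&&\text{on }\del\Omega\,,\\
u_3&=j&&\text{on both sides of }\Gamma\,,
\end{aligned}
\end{equation}
with $(p,u)=(p_0,0)$ at $t=0$. Traces on $\Gamma$ from above and from
below are marked with $+$ and $-$. The pressure drop is
$g:=p^--p^+$. For every $x'\in\Gamma$, it drives a flow
$w=w(t,x',y)$ in the aperture, which starts from rest:
\begin{equation}\label{eq:cell}
\begin{aligned}
\del_tw+w\cdot\nabla w-\nu\Delta w+\nabla q=0\,,\quad\Div w&=0
&&\text{in }Y\,,\\
w&=0&&\text{on }\del Y\,,\\
q&\to p^\pm(t,x')&&\text{as }y_3\to\pm\infty\,.
\end{aligned}
\end{equation}
Spatial derivatives of functions on $Y$ always refer to $y$. The
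system is closed by
\begin{equation}\label{eq:j}
j(t,x')=\int_{Y\cap\{y_3=L/2\}}w_3(t,x',y)\,dy'\,.
\end{equation}

To make \eqref{eq:cell} precise, let
$\calV:=\{\fhi\in H^1_0(Y;\R^3)\,|\,\Div\fhi=0\}$. Let $\calH$ be its
closure in $L^2$ and $P$ the orthogonal projection onto $\calH$. The
Stokes operator $A$ is the self-adjoint operator in $\calH$ that
belongs to the form $\int_Y|\nabla\fhi|^2$ on $\calV$. We fix a smooth
function $\Theta=\Theta(y_3)$ with $\Theta=0$ for $y_3\le0$ and
$\Theta=1$ for $y_3\ge L$, and set $U:=P\nabla\Theta$. The flux of
$\fhi\in\calV$ through the neck is then
$\int_Y\fhi\cdot\nabla\Theta=\langle\fhi,U\rangle$. We understand
\eqref{eq:cell}--\eqref{eq:j} as
\begin{equation}\label{eq:cell-abs}
\del_tw+\nu Aw+P(w\cdot\nabla w)=g\,U\,,\qquad w(0)=0\,,\qquad
j=\langle w,U\rangle\,,
\end{equation}
in the space
$X_T:=H^1(0,T;\calH)\cap L^2(0,T;D(A))\subset C([0,T];\calV)$.
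System \eqref{eq:wave} means that $p=-\del_t\Phi$ and $u=\nabla\Phi$
for some
$\Phi\in C([0,T];H^1(\Omega_0\cup S))\cap C^1([0,T];L^2(\Omega))$
with $\Phi(0)=0$, and that
\begin{equation}\label{eq:wave-weak}
\frac{d}{dt}\int_\Omega p\,\psi=\int_{\Omega_0\cup S}u\cdot\nabla\psi
+\int_\Gamma j\,(\psi^+-\psi^-)\qquad
\text{for all }\psi\in H^1(\Omega_0\cup S)\,.
\end{equation}
We call $(p,u,w)$ a \emph{solution of the effective system} if, in
addition, $g=\del_t(\Phi^+-\Phi^-)$ belongs to
$C(\bar\Gamma;L^2(0,T))$, and $w\in C(\bar\Gamma;X_T)$ satisfies
\eqref{eq:cell-abs} for every $x'$.

\begin{theorem}[Global solvability]\label{thm:exist}
For every $p_0$ as above, every $\nu>0$ and every $T>0$, the effective
system has exactly one solution. The energy
\[
E(t):=\frac12\int_\Omega(p^2+|u|^2)+\frac12\int_\Gamma\int_Y|w|^2
\]
satisfies
\begin{equation}\label{eq:energy}
E(t)+\nu\int_0^t\!\int_\Gamma\int_Y|\nabla w|^2=E(0)\,.
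\end{equation}
\end{theorem}

For a function $F=F(t,x',y)$ we place a rescaled copy in every hole:
\begin{equation}\label{eq:fold}
[F]_\eps(t,x):=\frac1{\eps^2}\,F\Big(t,x_k,\frac{x-x_k}{\eps^2}\Big)
\quad\text{for }x\in Q_k\,,\qquad [F]_\eps:=0\quad\text{outside }\Lambda_\eps\,.
\end{equation}
With this notation we can state our main result.

\begin{theorem}[Derivation of the wall law]\label{thm:conv}
Let $T>0$, let $(\rho^\eps,u^\eps)$ be any family of weak solutions to
\eqref{eq:NS}, and let $(p,u,w)$ be the solution of Theorem
\ref{thm:exist}. Then, as $\eps\to0$,
\[
\esssup_{0<t<T}\Big\{\|\sigma^\eps-p\|_{L^1(\Omega_\eps)}
+\big\|\sqrt{\rho^\eps}\,u^\eps-u-[w]_\eps\big\|_{L^2(\Omega_\eps)}
+|E^\eps-E|\Big\}\to0\,,
\]
and
$\|\eps^2\nabla u^\eps-[\nabla w]_\eps\|_{L^2((0,T)\times\Omega_\eps)}\to0$.
\end{theorem}

\begin{remark}
No symmetry is assumed for $u^\eps$. The rotational symmetry of $Y$
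enters Theorem \ref{thm:conv} only through the existence of
$(p,u,w)$. Without it, the convergence holds on every interval on
which the effective system has a solution.
\end{remark}

Some sound fields do not notice the plate. We call a Neumann
eigenfunction $\psi$ of the box $\Omega$ a \emph{neutral mode} if
$\del_3\psi=0$ on $\Gamma$. Let $\calN\subset L^2(\Omega;\R\times\R^3)$
be the closed span of the pairs $(\psi,0)$ and $(0,\nabla\psi)$ with
neutral $\psi$, and let $\Pi$ be the orthogonal projection onto
$\calN$. If $V/b$ is irrational, separation of variables shows that
the neutral modes are the eigenfunctions that do not depend on $x_3$.

\begin{theorem}[Absorption]\label{thm:absorb}
The solution of Theorem \ref{thm:exist} has the following properties.
\begin{enumerate}
\item[(i)] If $p_0\neq0$, then $E(t)<E(0)$ for all
$t>\dist(\supp p_0,\Gamma)$.
\item[(ii)] The norm of $\Pi(p,u)(t)$ is constant, and
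$(1-\Pi)(p,u)(t)\weakto0$ in $L^2(\Omega)$ as $t\to\infty$.
\item[(iii)] If $p_0$ depends only on $x_3$, then
$E(t)\to\frac12\|\Pi(p_0,0)\|_{L^2(\Omega)}^2$ as $t\to\infty$. If, in
addition, $V/b$ is irrational and $p_0$ has mean value zero, then
$E(t)\to0$.
\end{enumerate}
\end{theorem}

\paragraph{Interpretation of the main results.}

The wall law is the map $g\mapsto j$ given by \eqref{eq:cell-abs}. It
is local in $x'$, it has memory, and it contains the full convection
term. Although the viscosity is of order $\eps^4$, a fraction of the
energy that does not vanish with $\eps$ is lost in a time of order
one. By Theorem \ref{thm:conv}, the loss takes place in the holes, and
the boundary layers at the other walls do not contribute.

When the convection term is dropped, the law becomes $j=k*g$ with
$k(t)=\langle e^{-\nu tA}U,U\rangle$. Let $\hat k$ be the Laplace
transform of $k$. For a wave with time factor $e^{i\omega t}$ at
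normal incidence, the impedance of the wall is then
\[
p^-/j=1/\hat k(i\omega)-i\cot(\omega V)\,.
\]
The zeros of the imaginary part are the counterpart of the resonance
in \cite{DLS}. The real part is positive and describes absorption.
System \eqref{eq:cell} extends this linear law to amplitudes for which
particles travel a distance comparable to the size of the holes, or
larger.

Statement (ii) says that, apart from the neutral modes, the acoustic
energy in every bounded frequency band tends to zero. For data that
depend on $x'$, we do not exclude that some energy moves to ever
higher frequencies, or stays in $w$, as $t\to\infty$. We also do not
prove a rate in $\eps$, and heat conduction is not part of the model.
The effective system does not depend on $\gamma$ or $\beta$.

\paragraph{Literature.}

Perforated walls and small resonators in the lossless Helmholtz
equation are treated in \cite{DLS,LS,Schweizer}. The setting of
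\cite{DLS} is two-dimensional, with a resonator volume of depth
$O(\eps)$. In acoustics, viscous losses in the holes are described by
Maa's formula \cite{Maa}. The dependence of the resistance on the
amplitude was measured by Ingard and Ising \cite{II}. It is usually
represented by a semi-empirical quadratic term, see \cite{SR}, or
computed by simulating a single hole \cite{TK}. We make no claim about
the validity of the quadratic term.

The asymptotic study of viscous acoustic flow through perforated walls
goes back to \cite{SS82}. Closest to our work are the articles of
Schmidt, Semin, Th\"ons-Zueva and Bake \cite{SSTB} and of Schmidt and
Semin \cite{SchmidtSemin}. They use the same scaling of holes and
viscosity, and they obtain the linear impedance from a Stokes problem
in $Y$. In \cite{SchmidtSemin}, weak convergence is shown for the
linearized time-harmonic equations, under the assumption of a uniform
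stability estimate. We are not aware of a previous rigorous derivation
of an acoustic wall law for a perforated plate from the nonlinear
equations.

For compressible flow with obstacles in the whole volume, the laws of
Darcy and Brinkman were derived in \cite{Masmoudi,HKS,BO}. The cell
problems in these works are linear. A nonlinear cell problem appears
in \cite{MM}, for stationary incompressible flow and small data.

We use several known methods. The role of flux and pressure drop in
aperture domains was discovered by Heywood \cite{Heywood}. The
vorticity estimate in Proposition \ref{prop:cell} is a localized
version of the one by Ladyzhenskaya \cite{Lady} and by Ukhovskii and
Yudovich \cite{UY}. The combination of retarded potentials with the
energy goes back to J\"orgens \cite{Joergens}. The convergence proof
is a relative energy argument, compare \cite{FJN}.

\section{Preliminaries and proof of Theorem \ref{thm:exist}}

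We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for norm and
scalar product in $L^2$ of the spatial domain at hand. Constants $C$
may depend on the geometry and on $\nu,\gamma,\beta,p_0$. In this
section, a dependence on $T$ is indicated.

\subsection{Expected sizes in the holes}\label{ssec:orders}

The holes cover a fraction of order $\eps^2$ of the plate. When
$u^\eps$ is of order one in the room, it must be of order $\eps^{-2}$
in the holes, where it varies on the length scale $\eps^2$. The terms
$\del_tu^\eps$, $\eps^4u^\eps\cdot\nabla u^\eps$ and
$\eps^4\Delta u^\eps$ are then all of order $\eps^{-2}$, and so is the
gradient of a pressure that drops by an amount of order one. The term
$\del_t\sigma^\eps$ is negligible in the holes. This leads to
\eqref{eq:cell}.

The holes carry a part of the energy that is of order one. Indeed, for
$F\in C([0,T]\times\bar\Gamma;L^2(Y))$, a change of variables and the
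convergence of Riemann sums give, uniformly in $t$,
\begin{equation}\label{eq:riemann}
\|[F]_\eps\|^2=\eps^2\sum_k\int_{Y\cap\,\eps^{-1}(-\frac12,\frac12)^3}
|F(t,x_k,y)|^2\,dy\ \to\ \int_\Gamma\int_Y|F|^2\,.
\end{equation}

\subsection{The flow in a single aperture}

We first construct a field with unit flux. Let
$\theta\in C_c^\infty((-\frac12,\frac12)^2)$ have integral one. For a
smooth function $R=R(y_3)>0$ we set
\begin{equation}\label{eq:tube}
B_R(y):=\frac1{R^2}\,\theta\Big(\frac{y'}R\Big)
\Big(\frac{R'}{R}\,y',\,1\Big)\,.
\end{equation}
This field is divergence free and has flux one through every
horizontal plane. We write $s:=|y'|$ and fix $s_0>0$ with
$\{s\le4s_0\}\subset Y$. We fix $R$ with $R\le s_0$ on $[0,L]$ and
$R=|y_3|$ for large $|y_3|$. Then $B:=B_R$ is supported in $Y$ and is
homogeneous of degree $-2$ for large $|y|$. Hence $B\in\calV$ and
$\langle B,U\rangle=1$.

\begin{lemma}\label{lem:stokes}
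(a) Divergence free fields in $C_c^\infty(Y)$ are dense in
$\calV_0:=\{\fhi\in\calV\,|\,\langle\fhi,U\rangle=0\}$.

(b) There holds $D(A)=\calV\cap H^2(Y)$, $A=-P\Delta$, and
$\|\fhi\|_{H^2}\le C(\|A\fhi\|+\|\fhi\|)$.

(c) The space $\calH^\perp$ is the $L^2$-closure of
$\{\nabla q\,|\,q\in C_c^\infty(\bar Y)\}$. Furthermore, $U\in H^1(Y)$
and $\curl U=0$.
\end{lemma}

\begin{proof}
Statement (a) is classical, see \cite{Heywood} and \cite[Section
III.4]{Galdi}. For (b) one adds up the local $H^2$-estimates for the
Stokes system \cite[Section III.1.5]{Sohr} over a covering of $Y$ with
finite overlap. The constants are uniform, since $\del Y$ is flat
outside a compact set.

The gradients in (c) are orthogonal to $\calV$. Conversely, every
$f\in\calH^\perp$ is a gradient, $f=\nabla q$. By the Sobolev
inequality in the two half spaces, there are constants $c^\pm$ such
that $q_0:=q-c^--(c^+-c^-)\Theta\in L^6(Y)$. Cutting off and smoothing
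shows that $\nabla q_0$ lies in the closure in question. It follows
that $0=\langle f,B\rangle=c^+-c^-$, hence $f=\nabla q_0$.

In particular, $U=\nabla\Theta-(1-P)\nabla\Theta$ is a gradient. Since
$U\in\calH$, its potential is harmonic and satisfies the homogeneous
Neumann condition. Adding up local elliptic estimates gives
$U\in H^1(Y)$.
\end{proof}

We treat the regions $\Yi:=\{s<s_0\}$ and $\Yo:=Y\cap\{s>s_0\}$
separately. For rotation invariant $f\in H^1(\R^3)$, the
two-dimensional inequality
\begin{equation}\label{eq:lady}
\|f\|_{L^4(\Yo)}^2\le C\|f\|\,\|\nabla f\|
\end{equation}
holds. To see this, multiply $sf^2\le2\int_0^\infty|f\del_sf|\,s\,ds$
with $f^2\le2\int_\R|f\del_3f|\,dy_3$ and integrate with respect to
$ds\,dy_3$ over $s>s_0$. For rotation invariant $f\in H^1(Y)$, an
extension to $\R^3$ and averaging over rotations give \eqref{eq:lady}
with $\|f\|_{H^1}$ in place of $\|\nabla f\|$. Near the axis we use,
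for divergence free $\fhi$,
\begin{equation}\label{eq:divcurl}
\|\fhi\|_{H^1(\Yi)}\le C\big(\|\fhi\|+\|\curl\fhi\|_{L^2(\{s<2s_0\})}\big)\,.
\end{equation}
This follows from $\|\nabla\psi\|^2=\|\Div\psi\|^2+\|\curl\psi\|^2$ for
the product $\psi$ of $\fhi$ with a cut-off function in $s$.

\begin{proposition}[Cell problem]\label{prop:cell}
For every $g\in L^2(0,T)$, problem \eqref{eq:cell-abs} has a unique
solution $w\in X_T$. It satisfies
\begin{equation}\label{eq:M}
M:=\sup_{t\le T}\|w\|^2+\int_0^T\|\nabla w\|^2\le C\|g\|_{L^1(0,T)}^2\,.
\end{equation}
With constants that are nondecreasing in their arguments,
\begin{equation}\label{eq:tame}
\int_0^T\|w\|_{L^4}^4\le C(M)\,,\qquad
\|w\|_{X_T}\le C(M,T)\,\|g\|_{L^2(0,T)}\,.
\end{equation}
On bounded sets, the map $L^2(0,t)\ni g\mapsto w\in X_t$ is Lipschitz
continuous, uniformly in $t\le T$.
\end{proposition}

\begin{proof}
We have
$\|\fhi\cdot\nabla\psi\|\le C\|\fhi\|_{H^1}\|\psi\|_{H^1}^{1/2}
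\|\psi\|_{H^2}^{1/2}$. With Lemma \ref{lem:stokes}(b), the usual
contraction argument provides a unique solution in $X_\tau$ for small
$\tau$. It can be continued as long as $\|w\|_{H^1}$ stays bounded. We
derive the estimates on an interval of existence. The identity
\begin{equation}\label{eq:cell-energy}
\frac12\frac d{dt}\|w\|^2+\nu\|\nabla w\|^2=g\,j
\end{equation}
and $|j|\le\|U\|\,\|w\|$ give \eqref{eq:M}. By uniqueness, $w$ is
equivariant under rotations about the axis and under reflections in
planes that contain it. Hence $w$ is axisymmetric without swirl, and
$\curl w=\eta\,(-y_2,y_1,0)$ for a rotation invariant function $\eta$.
Inequality \eqref{eq:lady} for $|w|$ gives
\begin{equation}\label{eq:L4out}
\int\|w\|_{L^4(\Yo)}^4\,dt\le CM^2\,.
\end{equation}

\emph{Estimate near the axis.} The force $gU$ is a gradient, so $g$
does not appear in the equation for $\curl w$. This is a heat equation
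with zero initial values, in which the terms containing $w$ are of
lower order because of $w\in L^\infty(0,\tau;H^1)$. We cut off in $s$
and apply in turn the $L^2$-regularity of the heat equation and
div-curl estimates, as in \cite{Serrin}. This shows
$\curl w\in H^1(0,\tau;H^l(\{s<s_1\}))$ for all $l$ and all
$s_1<4s_0$, which justifies the following calculation.

The function $\eta$ solves
\[
\del_t\eta+w\cdot\nabla\eta=\nu\Big(\Delta\eta+\frac2s\,\del_s\eta\Big)\,,
\qquad\eta(0)=0\,.
\]
Let $\zeta=\zeta(s)$ be smooth with $\zeta=1$ for $s\le2s_0$ and
$\zeta=0$ for $s\ge3s_0$. We multiply with $\zeta^2\eta$ and set
$F:=\zeta\eta$. After an integration by parts, the term with $2/s$
gives a non-positive integral over the axis and an integral over the
support of $\nabla\zeta$. On this support, $|\eta|\le C|\nabla w|$.
With \eqref{eq:lady} for $F$ we obtain
\begin{align*}
\frac12\frac d{dt}\|F\|^2+\nu\|\nabla F\|^2
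&\le C\|\nabla w\|^2+C\|\nabla w\|\,\|w\|_{L^4(\Yo)}\|F\|_{L^4(\Yo)}\\
&\le C\|\nabla w\|^2+C\|w\|_{L^4(\Yo)}^4\|F\|^2+\nu\|\nabla F\|^2\,.
\end{align*}
Gronwall's inequality and \eqref{eq:L4out} yield $\|F\|\le C(M)$. By
\eqref{eq:divcurl}, also $\|w\|_{L^6(\Yi)}\le C(M)$. Therefore
$\|w\|_{L^4(\Yi)}^4\le\|w\|\,\|w\|_{L^6(\Yi)}^3\le C(M)\|\nabla w\|^2$,
and the first estimate in \eqref{eq:tame} follows.

\emph{Estimate in $X_T$.} We estimate $\nabla w$ in $L^3(\Yi)$ with
the Sobolev inequality and in $L^4(\Yo)$ with the $H^1(Y)$-version of
\eqref{eq:lady}. This gives
\begin{equation}\label{eq:nonlin}
\|w\cdot\nabla w\|^2\le C(M)\big(1+\|w\|_{L^4(\Yo)}^2\big)
\|w\|_{H^1}\|w\|_{H^2}\,.
\end{equation}
Testing \eqref{eq:cell-abs} with $(1+A)w$, we find, for some $c>0$,
\[
\frac d{dt}\|w\|_{H^1}^2+c\|w\|_{H^2}^2\le Cg^2
+C(M)\big(1+\|w\|_{L^4(\Yo)}^4\big)\|w\|_{H^1}^2\,.
\]
By \eqref{eq:L4out}, the norms of $w$ in $L^\infty(H^1)$ and
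$L^2(H^2)$ are at most $C(M,T)\|g\|_{L^2}$. In particular, the
solution exists on $[0,T]$. The same bound for $\del_tw$ in $L^2(L^2)$
follows from \eqref{eq:nonlin} and the equation.

For the difference $d$ of two solutions $w_1,w_2$, the convection
terms are bounded in $L^2$ by
$C\|w_1\|_{H^1}\|d\|_{H^1}^{1/2}\|d\|_{H^2}^{1/2}
+C\|d\|_{H^1}\|w_2\|_{H^2}$. Testing with $(1+A)d$ and using
Gronwall's inequality gives the Lipschitz estimate.
\end{proof}

\subsection{An estimate for the flux}

The constants in \eqref{eq:tame} grow very fast with $M$. For the flux
alone, a much better estimate holds when we use $L^1$-norms in time.

\begin{proposition}[Variation of the flux]\label{prop:flux}
There is a constant $C_T$, independent of $g$, such that the solution
of \eqref{eq:cell-abs} satisfies, for all $t\le T$,
\begin{equation}\label{eq:flux}
\|\del_tj\|_{L^1(0,t)}\le C_T\Big(\|g\|_{L^1(0,t)}
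+\int_0^t\|\nabla w\|^2\Big)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z(t):=e^{-\nu tA}U$ and $f:=g\nabla\Theta-w\cdot\nabla w$. The
Sobolev inequality gives $\|f\|_{L^{3/2}}\le C(|g|+\|\nabla w\|^2)$,
and Duhamel's formula gives
\[
j(t)=\int_0^t\langle f(\tau),Z(t-\tau)\rangle\,d\tau\,.
\]
We have $Z(0)=U\in L^3(Y)$. By Young's convolution inequality,
\eqref{eq:flux} follows from
\begin{equation}\label{eq:Z}
\del_tZ\in L^1(0,T;L^3(Y))\,.
\end{equation}

\emph{Verification of \eqref{eq:Z}.} Let $\fhi\in D(A)$. We use
$-\Delta\fhi=\curl\curl\fhi$, Lemma \ref{lem:stokes}(c) and the trace
inequality to find
\[
|\langle A\fhi,U\rangle|=\Big|\int_{\del Y}(n\times\curl\fhi)\cdot U\Big|
\le C\|\fhi\|_{H^1}^{1/2}\|\fhi\|_{H^2}^{1/2}\,.
\]
For $\lambda\ge1$ we insert the spectral projection
$\fhi=U_\lambda:={\bf 1}_{[\lambda,2\lambda)}(A)U$. We obtain
$\lambda\|U_\lambda\|^2\le C\lambda^{3/4}\|U_\lambda\|$, that is,
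$\|U_\lambda\|\le C\lambda^{-1/4}$. A summation over dyadic $\lambda$
gives, for $0<t\le T$,
\[
\|\del_tZ(t)\|\le C_T\,t^{-3/4}\,,\qquad
\|\nabla\del_tZ(t)\|\le C_T\,t^{-5/4}\,.
\]
The field $Z$ is axisymmetric. H\"older's inequality and
\eqref{eq:lady} therefore imply
\[
\|\del_tZ\|_{L^3(\Yo)}\le C\|\del_tZ\|^{2/3}\|\nabla\del_tZ\|^{1/3}
\le C_T\,t^{-11/12}\,.
\]
Since $\curl U=0$, the field $\curl Z$, extended by zero to $t<0$,
solves the heat equation in $\R\times Y$. It belongs to
$L^2(\R\times Y)$. We apply interior estimates on sections of length
one of the cylinder $\{s<4s_0\}$ and add up the squares. This bounds
$\curl\del_tZ(t)$ in $L^2(\{s<2s_0\})$, uniformly in $t$. Now
\eqref{eq:divcurl} gives $\|\del_tZ\|_{L^3(\Yi)}\le C_T\,t^{-3/4}$, and
\eqref{eq:Z} is proved.
\end{proof}

\subsection{The sound field of a given flux}

Functions on $(0,T)\times\Gamma$ are from now on extended by zero to
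$t<0$, and evenly and $2a$-periodically to $x'\in\R^2$. We define
\begin{equation}\label{eq:K}
(\calK f)(t,x'):=\sum_{h\in(b,V)}\sum_{n\in\Z}\int_{\R^2}
\frac{f(t-r_{h,n}(z),x'+z)}{2\pi\,r_{h,n}(z)}\,dz\,,
\end{equation}
where $r_{h,n}(z):=(|z|^2+4n^2h^2)^{1/2}$ and the first sum consists
of the two terms $h=b$ and $h=V$. For $t\le T$ only finitely many $n$
contribute, and $r_{h,n}(z)\ge|z|$. For $l\in\{1,2\}$, Minkowski's
inequality gives
\begin{equation}\label{eq:K-est}
\|\calK f(\cdot,x')\|_{L^l(0,t)}\le C_T\int_{|z|<t}
\|f(\cdot,x'+z)\|_{L^l(0,t-|z|)}\,\frac{dz}{|z|}\,.
\end{equation}
We write $|f|_t:=\sup_{x'}\|f(\cdot,x')\|_{L^2(0,t)}$. The operator
$\calK$ maps $C(\bar\Gamma;L^2(0,T))$ into itself, and polar
coordinates in \eqref{eq:K-est} give
\begin{equation}\label{eq:volterra}
|\calK f|_t\le C_T\int_0^t|f|_\tau\,d\tau\,.
\end{equation}
We denote by $g_0$ the pressure drop of the solution of
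\eqref{eq:wave} with $j=0$. It is a smooth function.

\begin{lemma}\label{lem:wave}
Let $j\in C(\bar\Gamma;H^1(0,T))$ with $j(0)=0$. Then \eqref{eq:wave}
has a unique solution, and
\begin{equation}\label{eq:g}
g=g_0-\calK\del_tj\,,\qquad
\frac12\frac d{dt}\int_\Omega(p^2+|u|^2)=-\int_\Gamma g\,j\,.
\end{equation}
The solutions for two fluxes $j$ and $\tilde j$ differ in
$C([0,T];L^2(\Omega))$ by at most $C_T|\del_t(j-\tilde j)|_T$. If the
extension of $j$ is smooth and vanishes for small $t$, then the
solution is smooth on $\bar\Omega_0$ and on $\bar S$.
\end{lemma}

\begin{proof}
Let $j$ be as in the last sentence. After the periodic extension,
\eqref{eq:wave} consists of two Neumann problems for the wave equation
in slabs, with smooth compatible data. They have smooth solutions,
which satisfy the energy identity. In the half space $x_3>0$, the
solution with $\del_3\Phi=j$ and zero initial data is the retarded
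potential
\[
\Phi(t,x)=-\int_{\R^2}\frac{j(t-r,x'+z)}{2\pi r}\,dz\,,\qquad
r=(|z|^2+x_3^2)^{1/2}\,.
\]
The solution in $S$ is obtained by adding the images in the planes
$x_3=2nV$. In $\Omega_0$ the sign is reversed, the images lie in
$x_3=2nb$, and the solution for $j=0$ has to be added. This gives the
formula for $g$.

For the difference of two solutions, we insert
$g=\del_t(\Phi^+-\Phi^-)$ in the energy identity and integrate by
parts in time. The trace theorem then gives the stated bound. A
general $j$ is treated by approximation. Uniqueness is that of the
homogeneous Neumann problem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

For $g\in C(\bar\Gamma;L^2(0,T))$, let $j[g]$ be the flux given by
Proposition \ref{prop:cell} at every $x'$. By Lemma \ref{lem:wave},
the effective system is equivalent to the equation
\begin{equation}\label{eq:fix}
g=\calG(g):=g_0-\calK\del_tj[g]\qquad\text{in }C(\bar\Gamma;L^2(0,T))\,.
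\end{equation}
Every solution satisfies \eqref{eq:energy}, by \eqref{eq:cell-energy}
and \eqref{eq:g}.

\smallskip\emph{Uniqueness and continuation.} For
$|g_1|_t,|g_2|_t\le K$, Proposition \ref{prop:cell} and
\eqref{eq:volterra} give
\[
|\calG(g_1)-\calG(g_2)|_t\le C(K,T)\int_0^t|g_1-g_2|_\tau\,d\tau\,.
\]
This implies uniqueness. Let $c(K)$ be a bound for $|\del_tj[g]|_t$
when $|g|_t\le K$ and $t\le T$. Suppose that $g$ solves \eqref{eq:fix}
on $[0,t_0]$ with $|g|_{t_0}\le K$, where $t_0=0$ is allowed. We
consider the extensions of $g$ to $[0,t_0+\tau]\subset[0,T]$ with norm
at most $K':=K+|g_0|_T+C_TTc(K)+1$. If $C_T\tau c(K')\le1$ and
$C(K',T)\tau<1$, then $\calG$ maps this set into itself and is a
contraction. The step $\tau$ depends only on $K$ and $T$. It therefore
suffices to bound $|g|_t$ for solutions on intervals
$[0,t]\subset[0,T]$, independently of $t$.

\smallskip\emph{A bound in $L^1$.} We set
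\[
N(t):=\sup_{x'}\|g(\cdot,x')\|_{L^1(0,t)}\,,\quad
d(t,x'):=\int_0^t\|\nabla w(\tau,x')\|^2\,d\tau\,,\quad
D(t):=\int_\Gamma d(t,\cdot)\,.
\]
By \eqref{eq:M} we have $d(t,x')\le CN(t)^2$, and by \eqref{eq:energy}
we have $D(t)\le E(0)/\nu$. Estimates \eqref{eq:K-est} and
\eqref{eq:flux} give
\begin{equation}\label{eq:N1}
N(t)\le C_T\Big(1+\int_0^tN+\sup_{x'}\int_{|z|<T}d(t,x'+z)\,
\frac{dz}{|z|}\Big)\,.
\end{equation}
For a bounded function $f\ge0$ on $\Gamma$ we have
\[
\int_{|z|<T}f(x'+z)\,\frac{dz}{|z|}
\le\inf_{r>0}\Big(2\pi r\|f\|_{L^\infty}+\frac{C_T}r\|f\|_{L^1(\Gamma)}\Big)
\le C_T\|f\|_{L^\infty}^{1/2}\|f\|_{L^1(\Gamma)}^{1/2}\,.
\]
For $t_0\le t$ we apply this to $d(t_0,\cdot)$ and to
$d(t,\cdot)-d(t_0,\cdot)$. Then \eqref{eq:N1} becomes
\begin{equation}\label{eq:N2}
N(t)\le C_*\Big(1+N(t_0)+\int_0^tN+\big(D(t)-D(t_0)\big)^{1/2}N(t)\Big)\,,
\end{equation}
where $C_*$ depends only on $T$ and the data. The function $D$ is
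continuous and nondecreasing. We can therefore divide the interval of
existence into at most $1+4C_*^2E(0)/\nu$ intervals, on each of which
$D$ increases by at most $(2C_*)^{-2}$. On such an interval, with left
end point $t_0$, the last term in \eqref{eq:N2} can be absorbed.
Gronwall's inequality then gives $N(t)\le C_T(1+N(t_0))$. After a
bounded number of steps we obtain $N\le C_T$ on the whole interval of
existence.

\smallskip\emph{A bound in $L^2$.} By \eqref{eq:M}, the quantity $M$
is now bounded uniformly in $x'$. The second estimate in
\eqref{eq:tame} is linear in $g$. Together with \eqref{eq:volterra} it
gives $|g|_t\le|g_0|_T+C_T\int_0^t|g|_\tau\,d\tau$. Another
application of Gronwall's inequality completes the proof. \qed

\section{Relations between $u^\eps$ and $(u,w)$}

In this section we prove Theorem \ref{thm:conv}. We first turn
$(p,u,w)$ into smooth functions $(q^\eps,W^\eps)$ on $\Omega_\eps$ that
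solve the equations up to small errors. We then compare weak solutions
with these functions. The time $T$ is fixed, and $\delta\in(0,1)$ is a
parameter for the accuracy. Constants $C$ may depend on $T$, but not
on $\delta$ or $\eps$. Constants $C_\delta$ may depend on $\delta$. The
symbols $O$ and $o$ refer to $\eps\to0$ for fixed $\delta$ and are
uniform in $t$. We write $\|\cdot\|_{L^2L^2}$ for the norm of
$L^2((0,T)\times\Omega_\eps)$.

\begin{proposition}[Approximate solutions]\label{prop:approx}
For small $\eps$ there are smooth functions $q^\eps$ and $W^\eps$ on
$[0,T]\times\bar\Omega_\eps$, with $W^\eps$ compactly supported in
$\Omega_\eps$, that have the following properties. They satisfy the
bounds
\begin{equation}\label{eq:A1}
\begin{split}
|q^\eps|+|\del_tq^\eps|+|\Div W^\eps|+\eps^4|\nabla W^\eps|&\le C_\delta\,,\\
\eps^2\big(|W^\eps|+|\del_tW^\eps|+|\nabla q^\eps|\big)
+\|\del_tW^\eps\|+\|\nabla q^\eps\|&\le C_\delta\,,
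\end{split}
\end{equation}
and
\begin{equation}\label{eq:A2}
\|q^\eps-p\|+\|W^\eps-u-[w]_\eps\|+\|\eps^2\nabla W^\eps-[\nabla w]_\eps\|
+\|\del_tq^\eps+\Div W^\eps\|\le C\delta\,.
\end{equation}
There are $F_0^\eps,F_1^\eps$ with
$\|F_0^\eps\|_{L^2L^2}+\|F_1^\eps\|_{L^2L^2}\le C\delta$ and
\begin{equation}\label{eq:A3}
\del_tW^\eps+\nabla q^\eps+\eps^4\Div(W^\eps\otimes W^\eps-\nu\nabla W^\eps)
=F_0^\eps+\eps^2\Div F_1^\eps\,.
\end{equation}
For all $\fhi\in H^1_0(\Omega_\eps)$,
\begin{equation}\label{eq:A4}
\eps^4\int_{\Omega_\eps}|\fhi|^2|\nabla W^\eps|
\le\frac\nu4\,\eps^4\|\nabla\fhi\|^2+C\|\fhi\|^2\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Regularization of the limit.} We choose $\theta$ in
\eqref{eq:tube} such that $\theta-1$ has norm at most $\delta$ in
$L^2((-\frac12,\frac12)^2)$. We mollify $w$ in $(t,x')$, with a kernel
that is even in $x_1$ and $x_2$ and supported in $t>0$. The result is
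smooth with values in $\calV$ and vanishes for small $t$. Let
$\tilde j$ be its flux. After subtracting $\tilde jB$, it has values
in $\calV_0$, and we project it onto the span of finitely many of the
fields of Lemma \ref{lem:stokes}(a). In this way we obtain
\[
\tilde w=\tilde j(t,x')\,B(y)+w_0(t,x',y)\,,
\]
where $w_0$ is smooth, divergence free and supported in a fixed
compact subset of $Y$. Since $w\in C(\bar\Gamma;X_T)$ and $w(0)=0$, we
can achieve
\begin{equation}\label{eq:wtilde}
\sup_{t,x'}\|\tilde w-w\|_{H^1(Y)}
+\sup_{x'}\|\del_t(\tilde w-w)\|_{L^2((0,T)\times Y)}\le\delta\,.
\end{equation}
In particular, $\sup|\tilde j|+|\del_t\tilde j|_T\le C$. Let
$(\tilde p,\tilde u)$ be the smooth solution of \eqref{eq:wave} with
flux $\tilde j$, and let $\tilde g$ be its pressure drop. By Lemma
\ref{lem:wave} and \eqref{eq:volterra},
$\|\tilde p-p\|+\|\tilde u-u\|+|\tilde g-g|_T\le C\delta$.

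The stress $G:=\nu\nabla w-w\otimes w$ belongs to
$L^2((0,T)\times\Gamma;H^1(Y))$. Equation \eqref{eq:cell-abs} says
that $\del_tw-\Div G-g\nabla\Theta$ belongs to
$L^2((0,T)\times\Gamma;\calH^\perp)$. By density and Lemma
\ref{lem:stokes}(c), we find $\tilde G$ and $\tilde q$, smooth in all
variables and with bounded support in $y$, such that
\[
F_0:=\del_t\tilde w-\Div\tilde G-\tilde g\nabla\Theta+\nabla\tilde q\,,
\qquad F_1:=\tilde G-\nu\nabla\tilde w+\tilde w\otimes\tilde w
\]
have norm at most $C\delta$ in $L^2((0,T)\times\Gamma\times Y)$. Both
are smooth in $(t,x')$ with values in $L^2(Y)$, so \eqref{eq:riemann}
applies to them.

\smallskip\emph{The pressure.} Let $\tilde p_{\Omega_0}$ and
$\tilde p_S$ be smooth extensions to $\bar\Omega$ of the restrictions
of $\tilde p$ to $\Omega_0$ and $S$. We set
\[
q^\eps:=\big(1-\Theta(x_3/\eps^2)\big)\tilde p_{\Omega_0}
+\Theta(x_3/\eps^2)\,\tilde p_S+\eps^2[\tilde q]_\eps\,.
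\]
Then $q^\eps$ and $\del_tq^\eps$ are bounded, and $q^\eps=\tilde p$
outside $\Lambda_\eps$. In the neck at $x_k$ we have
$\tilde p_S-\tilde p_{\Omega_0}=-\tilde g(t,x_k)+O(\eps^2)$. Hence
\begin{equation}\label{eq:gradq}
\nabla q^\eps=[\nabla\tilde q-\tilde g\nabla\Theta]_\eps+O(1)
\qquad\text{in }\Lambda_\eps\cap\Omega_\eps\,.
\end{equation}

\smallskip\emph{The velocity.} We let the flux of each hole spread
until it fills the column above and below its square. Let $r$ be
smooth and nondecreasing with $r(z)=z$ for $z\le3/4$ and $r(z)=1$ for
$z\ge2$. We set $R_\eps(x_3):=\eps^2R(x_3/\eps^2)$ for
$|x_3|\le\eps/2$ and $R_\eps(x_3):=\eps\,r(|x_3|/\eps)$ otherwise. The
field $B^\eps:=\eps^2B_{R_\eps}$ is smooth and divergence free, and it
is supported in $(-\eps/2,\eps/2)^2\times\R$. It satisfies
\[
B^\eps(x)=\eps^{-2}B(x/\eps^2)\ \text{ for }|x_3|\le\eps/2\,,\qquad
B^\eps(x)=\theta(x'/\eps)\,e_3\ \text{ for }|x_3|\ge2\eps\,.
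\]
Let $\chi=\chi(x_3)\in C_c^\infty((-b,V))$ be equal to one near $0$.
On each of the boxes $\Omega_0$ and $S$, let $\zeta_\eps$ be a product
of cut-off functions of the distances to the six faces. Each factor
vanishes for distances below $\eps$, equals one for distances above
$2\eps$, and has derivative $O(1/\eps)$. We define
\[
W^\eps:=\zeta_\eps\,(\tilde u-\chi\tilde je_3)
+\chi\sum_k\tilde j(t,x_k)\,B^\eps(x-x_k)+[w_0]_\eps\,.
\]
In $\Lambda_\eps$ we have $W^\eps=[\tilde w]_\eps$ and
$\Div W^\eps=0$. Outside $\Lambda_\eps$, the functions $W^\eps$,
$\del_tW^\eps$ and $\eps\nabla W^\eps$ are $O(1)$.

The normal component of $\tilde u-\chi\tilde je_3$ vanishes on every
face of the two boxes. Its product with $\nabla\zeta_\eps$ is
therefore $O(1)$, and it is supported in a set of measure $O(\eps)$.
The divergence of the second term of $W^\eps$ is
$\chi'\sum_k\tilde j(t,x_k)\theta((x'-x_k)/\eps)$. This proves
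\eqref{eq:A1}. By the choice of $\theta$, we obtain, with norms taken
over $\Omega\setminus\Lambda_\eps$,
\[
\|W^\eps-\tilde u\|+\|\Div W^\eps-\Div\tilde u\|
+\|\del_tW^\eps-\del_t\tilde u\|_{L^2L^2}\le C\delta+o(1)\,.
\]
Together with \eqref{eq:riemann}, \eqref{eq:wtilde},
$|\Lambda_\eps|\to0$ and $\del_t\tilde p+\Div\tilde u=0$, this gives
\eqref{eq:A2}.

\smallskip\emph{Verification of \eqref{eq:A3} and \eqref{eq:A4}.}
Identity \eqref{eq:A3} holds with
\[
F_0^\eps:=\del_tW^\eps+\nabla q^\eps-[\Div\tilde G]_\eps\,,\qquad
F_1^\eps:=[\tilde G]_\eps+\eps^2(W^\eps\otimes W^\eps-\nu\nabla W^\eps)\,.
\]
In $\Lambda_\eps$ we have $F_1^\eps=[F_1]_\eps$ and, by
\eqref{eq:gradq}, $F_0^\eps=[F_0]_\eps+O(1)$. Outside $\Lambda_\eps$ we
have $F_1^\eps=O(\eps)$ and $F_0^\eps=\del_t(W^\eps-\tilde u)$. The
bounds for $F_0^\eps$ and $F_1^\eps$ follow.

Outside $\Lambda_\eps$, there holds $\eps^4\nabla W^\eps=o(1)$. In a
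cube $Q_k$, we extend $\fhi$ by zero and set
$\hat\fhi(y):=\fhi(x_k+\eps^2y)$. The Sobolev constants of cubes with
side length $1/\eps\in\N/a$ are bounded as $\eps\to0$, and
$\sup_{t,x'}\|\nabla\tilde w\|\le C$ by Theorem \ref{thm:exist} and
\eqref{eq:wtilde}. Therefore
\[
\int|\hat\fhi|^2|\nabla\tilde w|\,dy\le C\|\hat\fhi\|_{L^4}^2
\le C\|\hat\fhi\|^{1/2}\|\hat\fhi\|_{H^1}^{3/2}
\le\frac\nu4\|\nabla\hat\fhi\|^2+C\|\hat\fhi\|^2\,.
\]
We return to the variable $x$, sum over $k$, and obtain
\eqref{eq:A4}.
\end{proof}

Estimate \eqref{eq:A4} is the place where we need a bound for $w$ that
is uniform along the plate. We next show that variations of the
density are harmless. We set $m^\eps:=\sqrt{\rho^\eps}\,u^\eps$ and
$e^\eps:=\eps^{-8}H(\rho^\eps)$. Let $\sigma_*^\eps$ be equal to
$\sigma^\eps$ where $|\rho^\eps-1|\le\eps^2$, and zero elsewhere.

\begin{lemma}\label{lem:density}
There holds $\|m^\eps-u^\eps\|_{L^2L^2}\le C\eps^{2/3}$ and, for almost
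every $t$,
\[
\|\rho^\eps u^\eps-m^\eps\|_{L^1}\le C\eps^4\,,\qquad
\|\sigma^\eps-\sigma^\eps_*\|_{L^1}\le C\eps^2\,,\qquad
\frac12\|\sigma_*^\eps\|^2\le\int_{\Omega_\eps}e^\eps+C\eps^2\,.
\]
\end{lemma}

\begin{proof}
We have $E^\eps(0)\to\frac12\|p_0\|^2$. By \eqref{eq:energy-eps}, the
quantities $\|m^\eps\|$, $\|e^\eps\|_{L^1}$ and
$\eps^2\|\nabla u^\eps\|_{L^2L^2}$ are bounded. Since $\gamma\ge3/2$,
there holds $|\sqrt\rho-1|^2+|\sqrt\rho-1|^3\le CH(\rho)$. Hence
$\sqrt{\rho^\eps}-1$ is of order $\eps^4$ in $L^2$ and of order
$\eps^{8/3}$ in $L^3$. Since $u^\eps$ is of order $\eps^{-2}$ in
$L^2(0,T;L^6)$, H\"older's inequality gives the first two claims. For
$|\rho-1|\ge\eps^2$, convexity gives $H(\rho)\ge c\eps^2|\rho-1|$. For
$|\rho-1|\le\eps^2$ we have
$H(\rho)=\frac12(\rho-1)^2(1+O(\eps^2))$. This gives the other two
claims.
\end{proof}

We now have all ingredients for the main theorem.

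\begin{proof}[Proof of Theorem \ref{thm:conv}]
We omit the index $\eps$ on $\rho,\sigma,\sigma_*,m,e,q,W$. The
pressure in \eqref{eq:NS} satisfies
$(\rho^\gamma-1)/(\gamma\eps^4)=\sigma+(\gamma-1)\eps^4e$. The weak
form of \eqref{eq:NS} therefore states, for smooth $q$, smooth $W$
with compact support in $\Omega_\eps$, and almost every $t$,
\begin{equation}\label{eq:weakform}
\begin{split}
\Big[\int_{\Omega_\eps}\sigma q&+\rho u^\eps\cdot W\Big]_0^t
=\int_0^t\!\int_{\Omega_\eps}\Big\{\sigma(\del_tq+\Div W)
+\rho u^\eps\cdot(\del_tW+\nabla q)\\
&+\eps^4(m\cdot\nabla W)\cdot m+(\gamma-1)\eps^4e\Div W\\
&-\nu\eps^4\big(\nabla u^\eps:\nabla W+\beta\Div u^\eps\Div W\big)\Big\}\,.
\end{split}
\end{equation}
We use the functions of Proposition \ref{prop:approx}. Since $\Div W$
is bounded, the terms with $e$ and with $\beta$ are $o(1)$. We define
the relative energy
\[
\calR(t):=E^\eps(t)-\int_{\Omega_\eps}(\sigma q+\rho u^\eps\cdot W)
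+\frac12\|q\|^2+\frac12\|W\|^2\,.
\]
By \eqref{eq:A1}, \eqref{eq:A2} and Lemma \ref{lem:density},
\begin{equation}\label{eq:coercive}
\calR(t)\ge\frac12\|\sigma_*-q\|^2+\frac12\|m-W\|^2-o(1)\,,\qquad
\calR(0)\le C\delta^2+o(1)\,.
\end{equation}
Because of $\int\Div(qW)=0$, the time derivative of
$\frac12\|q\|^2+\frac12\|W\|^2$ equals
$\int q(\del_tq+\Div W)+W\cdot(\del_tW+\nabla q)$. We combine this
with \eqref{eq:energy-eps} and \eqref{eq:weakform}. With
$\fhi:=u^\eps-W$ we obtain
\begin{equation}\label{eq:rel1}
\begin{split}
\calR(t)+\nu\eps^4\int_0^t\|\nabla\fhi\|^2
&\le\calR(0)+o(1)-\int_0^t\!\int_{\Omega_\eps}
\Big\{(\sigma-q)(\del_tq+\Div W)\\
&\qquad+(\rho u^\eps-W)\cdot(\del_tW+\nabla q)\\
&\qquad+\eps^4(m\cdot\nabla W)\cdot m+\nu\eps^4\nabla W:\nabla\fhi\Big\}\,.
\end{split}
\end{equation}
By \eqref{eq:A1} and Lemma \ref{lem:density}, we can replace $\sigma$
by $\sigma_*$ in the first term of the integrand. In the second term
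we can replace $\rho u^\eps$ by $m$, and then by $u^\eps$. All errors
are $o(1)$.

\smallskip\emph{The convection term.} With
$\psi:=\frac12\eps^4|W|^2$ we write
\[
\eps^4(m\cdot\nabla W)\cdot m=\eps^4(m\cdot\nabla W)\cdot(m-W)
+m\cdot\nabla\psi\,.
\]
The functions $\psi$ and $\del_t\psi$ are $O(1)$ in $L^\infty$ and
$O(\eps^2)$ in $L^2$, and $\nabla\psi=O(\eps^{-2})$. We apply
\eqref{eq:weakform} to the pair $(\psi,0)$ and use Lemma
\ref{lem:density}:
\[
\int_0^t\!\int_{\Omega_\eps}m\cdot\nabla\psi
=\Big[\int_{\Omega_\eps}\sigma\psi\Big]_0^t
-\int_0^t\!\int_{\Omega_\eps}\sigma\,\del_t\psi+o(1)=o(1)\,.
\]
In the remaining part we can replace $m$ by $u^\eps=W+\fhi$, since
$\eps^4\nabla W$ is bounded. Up to an error $o(1)$ in the integral,
the convection term thus equals
\[
\eps^4(\fhi\cdot\nabla W)\cdot\fhi+\eps^4\Div(W\otimes W)\cdot\fhi\,.
\]
Here we used that $\eps^4W\Div W=o(1)$ in $L^2$.

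\smallskip\emph{Conclusion.} After these replacements, the terms in
\eqref{eq:rel1} that are linear in $\fhi$ are the left hand side of
\eqref{eq:A3}, tested with $\fhi$. The double integral in
\eqref{eq:rel1} is therefore bounded in absolute value by
\[
\int_0^t\Big(C\delta\|\sigma_*-q\|+\|F_0^\eps\|\,\|\fhi\|
+\eps^2\|F_1^\eps\|\,\|\nabla\fhi\|
+\eps^4\int_{\Omega_\eps}|\fhi|^2|\nabla W|\Big)+o(1)\,.
\]
We use Young's inequality, \eqref{eq:A4}, \eqref{eq:coercive} and
$\|\fhi-(m-W)\|_{L^2L^2}=o(1)$ to find
\[
\calR(t)+\frac\nu2\,\eps^4\int_0^t\|\nabla\fhi\|^2
\le C\delta^2+C\int_0^t\calR+o(1)\,.
\]
By Gronwall's inequality and \eqref{eq:coercive}, for small $\eps$ and
almost every $t$,
\[
|\calR(t)|+\|\sigma_*-q\|^2+\|m-W\|^2+\eps^4\|\nabla\fhi\|_{L^2L^2}^2
\le C\delta^2\,.
\]
The definition of $\calR$ now shows that $E^\eps$ differs from
$\frac12\|q\|^2+\frac12\|W\|^2$ by at most $C\delta$. By
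\eqref{eq:riemann} and $|\Lambda_\eps|\to0$, the quantity
$\frac12\|p\|^2+\frac12\|u+[w]_\eps\|^2$ converges to $E$, uniformly in
$t$. With \eqref{eq:A2} and Lemma \ref{lem:density}, we conclude that
all expressions in Theorem \ref{thm:conv} are at most $C\delta$ for
small $\eps$. Since $\delta$ was arbitrary, the theorem is proved.
\end{proof}

\section{Large times and proof of Theorem \ref{thm:absorb}}

By Theorem \ref{thm:exist}, the solution exists for all $t\ge0$. We
write $\xi:=(p,u)$. Constants in this section do not depend on time.
Identity \eqref{eq:energy} and the Sobolev inequality give
\begin{equation}\label{eq:diss}
\int_0^\infty\!\!\int_\Gamma\|\nabla w\|^2<\infty\,,\qquad
|j|\le\|\nabla\Theta\|_{L^{6/5}(Y)}\|w\|_{L^6}\le C\|\nabla w\|\,.
\end{equation}

\begin{proof}[Proof of (i)]
Suppose that $E(t_1)=E(0)$. Then $w=0$ for $t<t_1$, and
\eqref{eq:cell-abs} gives $j=g=0$. Hence $p=0$ in $S$, and $p$ is
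smooth in $\bar\Omega_0$ with $p=\del_3p=0$ on $\Gamma$. We extend $p$
evenly to negative times and expand it in a cosine series in $x'$.
Each coefficient solves an equation
$\del_t^2f-\del_3^2f+\kappa^2f=0$ with zero Cauchy data on
$\{x_3=0,\ |t|<t_1\}$. Exchanging the roles of $t$ and $x_3$, we see
that it vanishes for $|t|+|x_3|<t_1$. Thus $p_0=0$ for $x_3>-t_1$,
that is, $t_1\le\dist(\supp p_0,\Gamma)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\psi$ be a neutral mode with eigenvalue $\omega^2$. Then
\eqref{eq:wave-weak} gives
$\frac d{dt}\langle p,\psi\rangle=\langle u,\nabla\psi\rangle$. Green's
formula in the two boxes gives
$\langle u,\nabla\psi\rangle=\omega^2\langle\Phi,\psi\rangle$, whose
derivative is $-\omega^2\langle p,\psi\rangle$. The energy in each
neutral mode is therefore constant, and so is $\|\Pi\xi\|$.

Let $t_n\to\infty$. The functions $\xi(t_n+\cdot)$ are bounded in
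$L^2(\Omega)$ and, by \eqref{eq:wave}, weakly equicontinuous. Along a
subsequence, they converge weakly, for every $t\in\R$, to a limit
$\bar\xi=(\bar p,\bar u)$. We have to show $\bar\xi(0)\in\calN$.

By \eqref{eq:diss}, $j(t_n+\cdot)\to0$ in $L^2(I\times\Gamma)$ for
every bounded interval $I$. Testing \eqref{eq:cell-abs} with $B$ gives
\[
g=\del_t\langle w,B\rangle+\nu\langle\nabla w,\nabla B\rangle
+\langle w\cdot\nabla w,B\rangle\,.
\]
The last two terms are bounded by $C(\|\nabla w\|+\|\nabla w\|^2)$.
Splitting $B$ into a part with bounded support and a small remainder,
we find $|\langle w,B\rangle|\le\delta\|w\|+C_\delta\|\nabla w\|$ for
every $\delta>0$. Hence $g(t_n+\cdot)\to0$ in the sense of
distributions.

As a distribution in the full box, $\del_tu+\nabla p$ is the surface
density $-g\,e_3$ on $\Gamma$. In the limit we obtain
\begin{equation}\label{eq:limit}
\del_t\bar u+\nabla\bar p=0\ \text{ in }\Omega\,,\qquad
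\frac d{dt}\langle\bar p,\psi\rangle=\langle\bar u,\nabla\psi\rangle
\ \text{ for all }\psi\in H^1(\Omega_0\cup S)\,.
\end{equation}
In particular, $\bar\xi$ is an orbit of the unitary group of linear
acoustics in the rigid box $\Omega$. This group has pure point
spectrum. Therefore $\bar\xi(0)$ is the orthogonal sum of the time
averages
\[
(p_\omega,u_\omega):=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau
e^{-i\omega t}\bar\xi(t)\,dt\,,\qquad\omega\in\R\,.
\]
By \eqref{eq:limit}, they satisfy $i\omega u_\omega+\nabla p_\omega=0$
in $\Omega$ and
$i\omega\langle p_\omega,\psi\rangle=\langle u_\omega,\nabla\psi\rangle$
for all $\psi\in H^1(\Omega_0\cup S)$. For $\omega\ne0$, the function
$p_\omega\in H^1(\Omega)$ thus solves the Neumann eigenvalue problem
in $\Omega$, in $\Omega_0$ and in $S$. Its real and imaginary parts
are neutral modes or zero. For $\omega=0$, the function $p_\omega$ is
constant. The field $u_\omega$ then belongs to the closed space
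$\nabla H^1(\Omega_0\cup S)$ and is orthogonal to it, so it vanishes.
This proves $\bar\xi(0)\in\calN$.
\end{proof}

\begin{proof}[Proof of (iii)]
The map $\calG$ in \eqref{eq:fix} preserves functions that do not
depend on $x'$. Hence the solution does not depend on $x'$, and
\eqref{eq:energy} bounds the quantity $M$ of \eqref{eq:M} uniformly in
$T$. The first estimate in \eqref{eq:tame} now gives
\begin{equation}\label{eq:ww}
w\otimes w\in L^2((0,\infty)\times Y)\,.
\end{equation}

\emph{The sound field.} For $h>0$ let
$D_hf:=f(\cdot+h)-f$. The energy identity in \eqref{eq:g} also holds
for $(D_h\xi,D_hg,D_hj)$, by linearity and the approximation used in
Lemma \ref{lem:wave}. We add the equation for $D_hw$, tested with
$D_hw$. The terms with $D_hg\,D_hj$ cancel, and Young's inequality
gives
\[
\|D_h\xi(t)\|^2\le\|D_h\xi(0)\|^2+a^2\|D_hw(0)\|^2
+C\int_0^\infty\|D_h(w\otimes w)\|^2\,.
\]
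By \eqref{eq:ww}, the right hand side tends to zero as $h\to0$. Hence
$\xi(t)$ is close to the average $\frac1h\int_t^{t+h}\xi$, uniformly
in $t$. We have $u=u_3e_3$, $\del_3p=-\del_tu_3$ and
$\del_3u_3=-\del_tp$. These averages are therefore bounded by $C/h$ in
$H^1(\Omega_0\cup S)$ for $h\le1$. It follows that
$\{\xi(t)\,|\,t\ge0\}$ is precompact in $L^2(\Omega)$. The convergence
in (ii) is thus strong, and $\|\xi(t)\|\to\|\Pi(p_0,0)\|$.

\smallskip\emph{The flow in the holes.} By \eqref{eq:diss} and
\eqref{eq:ww}, the stress $G=\nu\nabla w-w\otimes w$ belongs to
$L^2((0,\infty)\times Y)$. For fixed $t$ we test \eqref{eq:cell-abs}
on $(0,t)$ with $\fhi:=w(t)-j(t)B$. This field has zero flux, so $g$
drops out:
\[
\|w(t)\|^2=j(t)\langle w(t),B\rangle-\int_0^t\langle G(\tau),\nabla\fhi\rangle\,d\tau
\le C(1+\sqrt t\,)\,\|\nabla w(t)\|\,.
\]
Since $\|\nabla w\|^2$ is integrable on $(0,\infty)$, the right hand
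side tends to zero along a sequence $t_n\to\infty$. We conclude that
$E(t_n)\to\frac12\|\Pi(p_0,0)\|^2$. As $E$ is nonincreasing, this is
the limit of $E(t)$.

If $V/b$ is irrational, the first component of $\Pi(p_0,0)$ is the
average of $p_0$ over $x_3$, and the second is zero. This gives the
last statement.
\end{proof}

\end{document}
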